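\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathrm U}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\newcommand{\hA}{\widehat{\mathfrak A}}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fJ}{\mathfrak J}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
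\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The connectivity of spaces of flat $\U(p,1)$ structures]
{The Connectivity of Spaces of Flat $\U(p,1)$ Structures on Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14D20, 14H60}
\keywords{Algebraic curves, Flat connections, Higgs bundles, Homotopy groups}

\begin{abstract}
Xia proved that on a closed surface of genus $g\ge2$ the moduli space of flat
$\U(p,1)$-connections with Toledo invariant $\tau$ is connected. We find the exact
connectivity of the space of flat connections itself. For $p\ge2$ and $m=2g-2-|\tau|$,
its first non-trivial homotopy group lies in degree $2m+1+2(p-2)\min(g,m+1)$ if
$\tau\ne0$, and in degree $2pg-1$ if $\tau=0$. We deduce that, as $p\to\infty$, each of
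Xia's components acquires the homotopy type of $(S^1)^{4g}\times\C\PP^\infty$. We also
find the exact connectivity for every flat $\PU(p,1)$-bundle, and for $\U(p,q)$ and
$\PU(p,q)$, $p\ge q$, when $|\tau|>(q-1)(2g-2)$.
\end{abstract}
\maketitle

\section{Introduction and Results}

Fix a closed Riemann surface $X$ of genus $g\ge2$ and put $\pi=\pi_1(X)$. The principal
bundle underlying a representation of $\pi$ in $\U(p,1)$ is determined by its Toledo
invariant $\tau$, an even integer with $|\tau|\le2g-2$. Write
$$
\M_\tau(p)\subset\Hom^+(\pi,\U(p,1))/\U(p,1)
$$
for the classes of semi-simple representations with invariant $\tau$. Xia \cite{Xi}
proved that $\M_\tau(p)$ is connected.

The case $p=1$ goes back to Goldman \cite{Gol} and Hitchin \cite{Hi}. Connectedness was
extended to $\PU(p,p)$ with large Toledo invariant by Markman and Xia \cite{MX}, and to
all $\U(p,q)$ and $\PU(p,q)$ by Bradlow, Garc\'ia-Prada, Gothen and Heinloth
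\cite{BGG1,BGGH}. Gothen \cite{Got} and Wentworth and Wilkin \cite{WW} computed
(equivariant) Betti numbers for $\U(2,1)$. Homotopy groups in degrees up to $2g-4$ were
studied in \cite{BGG2}, under a coprimality hypothesis which excludes the representations
of $\pi$ itself in $\U(p,q)$.

We determine how far Xia's theorem extends to higher homotopy groups. For a principal
$G$-bundle $P$ on $X$, let $\F(P)$ be the space of flat connections on $P$, and put
$$
\nu(P)=\inf\{k\ge0:\pi_k(\F(P))\text{ is non-trivial}\}.
$$
Let $\Hom(\pi,G)_P$ be the space of representations with underlying bundle $P$. Then
$\F(P)$ is the homotopy fibre of $\Hom(\pi,G)_P\to\Map_*(X,BG)_P$, so $\nu(P)$ is the
exact connectivity of this map. In particular $\nu(P)\ge1$ implies that the moduli space
is connected, and
$$
\pi_k\bigl(\Hom(\pi,G)_P\bigr)\cong\pi_k(G)^{2g}\oplus\pi_{k+1}(G)
\qquad(1\le k<\nu(P)).
$$
For the compact group $\U(n)$, $n\ge2$, Ramras found $\nu=2g(n-1)+1$
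\cite[Proposition 3.3]{Ra}, building on \cite{AB}; see also \cite{DU}. Our main result
gives $\nu$ for $\U(p,1)$.

\begin{thm}\label{thm:main}
Let $P$ be a $\U(p,1)$-bundle of degree zero with Toledo invariant $\tau$, and suppose
$m=2g-2-|\tau|\ge0$. Then $\F(P)$ is non-empty, and
$$
\nu(P)=\begin{cases}
2m+1+2(p-2)\min(g,m+1)&\text{if }p\ge2,\ \tau\ne0,\\
2pg-1&\text{if }p\ge2,\ \tau=0,\\
m&\text{if }p=1,\ \tau\ne0,\\
\infty&\text{if }p=1,\ \tau=0.
\end{cases}
$$
\end{thm}

Thus $\nu$ tends to infinity with $p$ for fixed $g$ and $\tau$, even when $\tau$ is
maximal. This determines the limit of the singular spaces $\M_\tau(p)$ under the maps
which add a trivial summand.

\begin{thm}\label{thm:stable}
For every even $\tau$ with $|\tau|\le2g-2$, the homotopy colimit of
$\M_\tau(1)\to\M_\tau(2)\to\cdots$ is weakly equivalent to
$(S^1)^{4g}\times\C\PP^\infty$.
\end{thm}

\subsection{The $\PU(p,q)$-representations}
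Let $p\ge q\ge1$. Every $\PU(p,q)$-bundle on $X$ lifts to a $\U(p,q)$-bundle, that is, to
a pair of vector bundles of ranks $p,q$ and some degrees $a,b$. Put
$$
\delta=p-q,\quad \mu=\frac{a+b}{p+q},\quad \tau=2(a-p\mu),\quad m=q(2g-2)-\tau .
$$
Complex conjugation changes the signs of $a$ and $b$, so from now on $\tau\ge0$. Let
$\langle x\rangle$ be the representative of $x$ modulo $\Z$ in $(0,1]$. For $\delta\ge1$
define
\begin{align*}
\nu_1&=2\min_{1\le s\le\delta}
\bigl\{s(\delta-s)(g-1)+sm+\delta\langle-s\mu\rangle\bigr\}-1,\\
\nu_2&=2c-1+\eps,
\end{align*}
where $c$ and $\eps$ are as follows.
\begin{itemize}
\item If $q=1$, then $c=p(g-1)+\tau+\delta\langle\mu\rangle$, and $\eps=0,1,2$ according
as $\tau>2$, $0<\tau\le2$, $\tau=0$.
\item If $q\ge2$, then $c=4(g-1)(q-1)$ and $\eps=0$, except that $\eps=1$ when $g=q=2$ and
$\langle\mu\rangle>\frac12$.
\end{itemize}

\begin{thm}\label{thm:general}
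Let $P$ be a $\PU(p,q)$-bundle, or a $\U(p,q)$-bundle with $\mu=0$. In the following cases
$\F(P)$ is non-empty.
\begin{enumerate}
\item If $0\le m<2g-2$, then $\nu(P)=m$ for $p=q$, and $\nu(P)=\min(\nu_1,\nu_2)$ for
$p>q$.
\item If $q=1$ and $\tau=0$, then $\nu(P)=\infty$ for $p=1$, and $\nu(P)=\nu_2=2pg-1$ for
$p\ge2$.
\end{enumerate}
\end{thm}

This covers every flat $\PU(p,1)$-bundle. For $q\ge2$ it covers
$(q-1)(2g-2)<|\tau|\le q(2g-2)$, and there $\nu$ stays bounded as $p\to\infty$. We do not
determine $\nu$ when $q\ge2$ and $|\tau|\le(q-1)(2g-2)$.

As in \cite{Xi}, the proof passes from Higgs bundles to binary Hodge bundles. However, we
do not retract onto the semi-stable binary Hodge bundles, which would lose part of the
range. We compare both sides with a larger stack of binary Hodge bundles whose topology
can be found directly.

\section{Background and Preliminaries}

\subsection{Connectivity}
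Our stacks are increasing unions of open quotient stacks $[Y/\Gamma]$, and their homotopy
types are given by the Borel constructions \cite{No}. A map is \emph{$k$-connected} if it
is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We call $f:A\to B$
\emph{$k$-acyclic} if $H^i(B,A;\cL)=0$ for all $i\le k$ and all local systems $\cL$ on
$B$. Let $\Bun_{r,k}\subset\Coh_{r,k}$ be the smooth connected stacks of vector bundles
and of coherent sheaves of rank $r$ and degree $k$ on $X$; we often omit $k$. Let $J^k$ be
the variety of line bundles of degree $k$. We use the following standard facts.

\begin{enumerate}
\item[(T1)] A $k$-connected map is $k$-acyclic. The converse holds if $k\le1$ or if the
map is injective on $\pi_1$.
\item[(T2)] In a smooth stack, the inclusion of the complement of a closed substack of
codimension exactly $n$ is $(2n-1)$-connected and is not $2n$-acyclic.
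\item[(T3)] Let $f:A\to B$ be a morphism of smooth stacks, transverse to a smooth closed
substack $Z$ of codimension $n$. The Thom isomorphism gives a long exact sequence
$$
H^{i-2n}(Z,f^{-1}Z)\to H^i(B,A)\to H^i(B\setminus Z,A\setminus f^{-1}Z)\to\cdots.
$$
\item[(T4)] The stack of extensions of one coherent sheaf on $X$ by another is a vector
bundle stack over the stack of pairs \cite{GHS}. Its projection is smooth and is a weak
equivalence.
\item[(T5)] The map $\Sym^kX\to\Bun_{1,k}$ is $k$-connected. For $k<2g$ it is not
injective on rational cohomology in degree $k+1$ \cite{Ma}.
\end{enumerate}

\subsection{The $\U(p,q)$-Higgs bundles}
Let $\Omega$ be the canonical bundle. We omit tensor signs. A Higgs bundle will mean a
quadruple $E=(V,W,\gamma,\beta)$ of two vector bundles and maps
$$
\gamma:V\to W\Omega,\qquad\beta:W\to V\Omega .
$$
Its \emph{type} consists of the ranks and degrees of $V$ and $W$. It is a \emph{binary
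Hodge bundle} if $\beta=0$. A subobject is a pair of subsheaves preserved by $\gamma$ and
$\beta$.

Fix a type $(p,q,a,b)$ as in case (1) or (2) of Theorem~\ref{thm:general}. For a sheaf $F$
put $d(F)=\deg F-\mu\rk F$. We keep this $\mu$ when other types occur. For a Higgs bundle
of any type put
$$
d(E)=d(V)+d(W),\qquad m(E)=d(W\Omega)-d(V).
$$
Both are additive. For the fixed type, $d(V)=-d(W)=\tau/2$ and $m(E)=m$. The invariants of
$E'$ are written $p',q',\delta',m'$, and similarly for $E''$. If $d(E)=0$, then $E$ is
semi-stable when $d\le0$ on all its subobjects. Let $\fM$ be the stack of semi-stable
Higgs bundles of the fixed type, and let $\fB=\Bun_{p,a}\times\Bun_{q,b}$.

\begin{prop}\label{prop:compare}
The space $\F(P)$ is weakly equivalent to the homotopy fibre of the forgetful map
$\fM\to\fB$.
\end{prop}
\begin{proof}
(Compare \cite{WW}.) Let $G=\U(p,q)$ and $K=\U(p)\times\U(q)$. The space of connections of
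constant central curvature on the $G$-bundle of type $(a,b)$ is $\F(P)$, or the product of
$\F(P)$ with an affine space if $P$ is a $\PU(p,q)$-bundle. By holonomy it is a principal
bundle, for the based gauge group, over a union $R$ of components of a real algebraic
subset of $G^{2g}$. Hence it is the homotopy fibre of the map $R_{hK}\to\Map(X,BK)_{a,b}$
from the Borel construction. The target is equivalent to $\fB$ by \cite{AB}.

Let $H$ be the space of solutions of Hitchin's equations modulo based $K$-gauge
transformations, and let $\M$ be the coarse moduli space of $\fM$. The non-abelian Hodge
correspondence \cite{Co,Hi,Si,BGG1} gives homeomorphisms $R/\!\!/G\cong H/K\cong\M$. The
stabilizer of a solution is maximal compact both in the centralizer of its holonomy and in
the automorphism group of its Higgs bundle.

By \cite{RS}, $R$ deformation retracts, $K$-equivariantly and within orbit closures, onto
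the set $R_0$ of minimal vectors. Moreover $R_0/K\cong R/\!\!/G$, and $K_x$ is maximal
compact in $G_x$ for $x\in R_0$. The composite $H\to R\to R_0$ is thus an equivariant map
which preserves stabilizers and is a homeomorphism on orbit spaces. As $K$ is compact, it
is a homeomorphism. So $H_{hK}\simeq R_{hK}$.

Next, $\fM=[Y/\Gamma]$, where $Y$ parameterizes Higgs bundles with bases of $H^0(V(n))$
and $H^0(W(n))$ for some $n\gg0$, and $Y\to\M$ is a good quotient \cite{Sc}. Apply the
same argument to solutions equipped with unitary bases, over each affine open subset of
$\M$. Such subsets are closed under intersection, so the local equivalences give
$H_{hK}\simeq\fM$. On $H_{hK}$ both maps to $\Map(X,BK)$ classify the pair $(V,W)$.
\end{proof}

\begin{defin}
A Higgs bundle is admissible if it has no subobject $(S,0)$ with $d(S)>0$ and no quotient
$(0,U)$ with $d(U)<0$.
\end{defin}

This is an open condition on $\gamma$ alone. Let $\hA$ be the stack of admissible Higgs
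bundles of a given type, and $\fA$ the stack of admissible binary Hodge bundles. Scaling
$\beta$ gives $\hA\simeq\fA$. We shall study the factorization
$$
\fM\subset\hA\simeq\fA\longrightarrow\fB .
$$

\begin{lemma}\label{lem:mw}
If $E$ is admissible, then $m(E)\ge(2g-2)\rk\coker\gamma$. In particular $m(E)\ge0$, and
$\gamma$ is generically surjective if $m(E)<2g-2$.
\end{lemma}
\begin{proof}
We have $m(E)=d(\coker\gamma)-d(\ker\gamma)$ and $d(\ker\gamma)\le0$. Modulo torsion,
$\coker\gamma=U\Omega$ for a quotient $(0,U)$ of $E$, and $d(U)\ge0$.
\end{proof}

The groups $\Ext^i(E',E'')$ are the hypercohomology of the usual complex
\begin{equation}\label{eq:complex}
V'^*V''\oplus W'^*W''\longrightarrow V'^*W''\Omega\oplus W'^*V''\Omega .
\end{equation}
Its Euler characteristic is written $\chi(E',E'')$. In the category of binary Hodge
bundles the last summand is omitted, and we write $\chi_0$. For Higgs bundles, Serre
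duality gives $\Ext^2(E',E'')^*=\Hom(\sigma E'',E')$, where $\sigma$ exchanges $V$ with
$W$ and $\gamma$ with $\beta$.

\begin{lemma}\label{lem:smooth}
In case (1), $\fM$ is smooth. In case (2), it is smooth at every point where $V$ is not
semi-stable.
\end{lemma}
\begin{proof}
At a singular point $\Ext^2(E,E)\ne0$, so there is a non-zero map $E\to\sigma E$. Its
image $I$ is a quotient of $E$, and $\sigma I\subset E$. These objects, the kernel of
$E\to I$, and $E/\sigma I$ are all semi-stable with $d=0$.

In case (1), Lemma~\ref{lem:mw} and additivity give $m(I),m(\sigma I)\le m<2g-2$. So both
have generically surjective $\gamma$, and the two ranks of $I$ are equal. Then
$m(I)+m(\sigma I)\ge4g-4$, a contradiction.

In case (2), write $I=(N_1,N_2)$. Each $N_i$ is $0$ or $W$, and $d(W)=0$. If $N_1=0$, then
$(V,0)$ is the kernel of $E\to I$. If $N_1=W$, then $E/\sigma I=(V/N_2,0)$. Either way $V$
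is semi-stable.
\end{proof}

\section{The $\C^*$-Action and the Unstable Strata}

The stack $\hA$ may be singular, so its strata need not have normal bundles. For rank two
and for $\U(2,1)$ this difficulty was handled analytically in \cite{DWWW,WW}. We use
Braden's theorem \cite{Br} in the following form. Let $\C^*$ act linearly on a
quasi-projective scheme $Y$, and let $Y^0$ be open and closed in the fixed locus. Let
$i_\pm:Y^\pm\to Y$ be its attracting and repelling sets, with limit maps
$r_\pm:Y^\pm\to Y^0$. For an equivariant local system $\cL$, the natural map
\begin{equation}\label{eq:braden}
r_{+*}\,i_+^!\cL\longrightarrow r_{-!}\,i_-^*\cL
\end{equation}
is an isomorphism. The assertion is local near $Y^0$, so arbitrary coefficients reduce to
constant ones. By universal coefficients these reduce to $\Z/\ell$, for which see
\cite[Theorem B]{Ri}.

The next lemma holds for Higgs bundles and, with $\chi_0$ in place of $\chi$, for binary
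Hodge bundles.

\begin{lemma}\label{lem:key}
Let $\fU$ be a quasi-compact open substack of the stack of all objects of some type, and
let $\theta$ be another type. Suppose that each $E\in\fU$ has at most one subobject $E'$
of type $\theta$. Suppose that when it has one, $E''=E/E'$ is locally free,
$\Hom(E',E'')=0$ and $E'\oplus E''\in\fU$.

Let $\fS\subset\fU$ be the closed locus where $E'$ exists, $\fZ$ the stack of the pairs
$(E',E'')$ which occur, and $\fJ\subset\fZ$ the closed locus where $\Ext^2(E',E'')\ne0$.
Put $\kappa=-\chi(E',E'')$. Then
$$
H^{2\kappa+i}(\fU,\fU\setminus\fS;\cL)\cong H^i(\fZ,\fJ;\cL)\qquad\text{for all }i\le1 .
$$
In particular the left side vanishes for $i<0$.
\end{lemma}
\begin{proof}
Write $\fU=[Y/\Gamma]$ using bases of $H^0(V(n))$ and $H^0(W(n))$, $n\gg0$. Divide each
basis into two blocks, the first of the size of $H^0(V'(n))$, respectively $H^0(W'(n))$.
Let $\C^*\subset\Gamma$ scale the first blocks. Let $\Pi$ be its parabolic subgroup, $L$
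its centralizer, and $f=\dim\Gamma/\Pi$. The points which split according to the blocks,
with first summand of type $\theta$, form an open and closed part $Y^0$ of the fixed
locus, and $[Y^0/L]=\fZ$.

Since $E'\oplus E''\in\fU$, the set $Y^+$ consists of all points whose first blocks span
$H^0(E'(n))$. It is closed because Quot schemes are proper. By uniqueness of $E'$, the
proper map $\Gamma\times_\Pi Y^+\to\Gamma Y^+$ is a homeomorphism. So $[Y^+/\Pi]$ is a
section over $\fS$ of the $\Gamma/\Pi$-bundle $\varpi:[Y/\Pi]\to\fU$. From
$\varpi^!=\varpi^*[2f]$, $\Pi\simeq L$ and \eqref{eq:braden} we obtain
$$
H^k(\fU,\fU\setminus\fS;\cL)=H^{k+2f}_\Pi(Y,Y\setminus Y^+;\cL)
=H^{k+2f}_L(Y^0,r_{-!}\cL).
$$

A point in the fibre of $r_-$ over $(E',E'')$ is an extension $0\to E''\to E\to E'\to0$
with a lift of the basis of $H^0(E'(n))$. Every such extension lies in $\fU$, as $\fU$ is
open. Since $\Hom(E',E'')=0$, the fibre is an affine space of dimension
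$$
f+\dim\Ext^1(E',E'')=f+\kappa+\dim\Ext^2(E',E''),
$$
and $r_-$ is a bundle of affine spaces off $\fJ$. Thus $R^jr_{-!}\cL$ vanishes for
$j<2f+2\kappa$ and for odd $j$. For $j=2f+2\kappa$ it is the extension by zero of $\cL$
from $\fZ\setminus\fJ$.
\end{proof}

We call $\kappa$ the \emph{index} of the stratum $\fS$.

For any $E$, let $E'$ now be the largest subobject on which $d$ attains its maximum. This
is a step of the Harder--Narasimhan filtration. The quotient $E''$ is locally free,
$d\ge0$ on quotients of $E'$, and $d<0$ on non-zero subobjects of $E''$. Hence
$\Hom(E',E'')=0$. Order the types of $E'$ by $d(E')$, then by total rank, and break the
remaining ties arbitrarily. The objects for which $E'$ has type at most $\theta$ form an
open substack, which is quasi-compact \cite{Ni}. In it, a subobject of type $\theta$ is
necessarily $E'$.

\begin{lemma}\label{lem:index}
Let $E$ be admissible with $d(E)\ge0$ and $E''\ne0$. Assume that $m(E)<2g-2$, or that $E$
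has the type of case (2). Then $E'$ and $E''$ are admissible, and
$$
q'\ge1,\qquad \delta',\delta''\ge0,\qquad 0\le m'<2g-2,\qquad m''\ge0 .
$$
Moreover
\begin{equation}\label{eq:index}
-\chi(E',E'')=4(g-1)q'q''+\delta''\bigl[(4q'+\delta')(g-1)-m'\bigr]+\delta'm'',
\end{equation}
and both $-\chi(E',E'')$ and $-\chi_0(E',E'')$ are at least $2$.
\end{lemma}
\begin{proof}
Each of $E',E''$ inherits one half of admissibility from $E$ and has the other half by
construction. As $d(E')>0$, we get $q'\ge1$. Lemma~\ref{lem:mw} gives $m',m''\ge0$, with
sum $m(E)$. In case (2), $E''=(Q,0)$ and $m''=-d(Q)>0$. So in both cases $m'<2g-2$, and
$\gamma',\gamma''$ are generically surjective. This gives $\delta',\delta''\ge0$.

Formula \eqref{eq:index} is Riemann--Roch for \eqref{eq:complex}, and it shows
$-\chi\ge2$. Also
$$
d(V'')=q''(g-1)+\tfrac12\bigl(d(E'')-m''\bigr),\quad
d(W')=\tfrac12\bigl(d(E')+m'\bigr)-q'(g-1),
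$$
so that $\chi(W'^*V''\Omega)<(g-1)q'(2p''+q'')-\frac12\delta''m'$. Subtracting this from
\eqref{eq:index} gives
$$
-\chi_0>(g-1)q'q''+\delta''\bigl[(2q'+\delta')(g-1)-\tfrac12m'\bigr]\ge1 .\qedhere
$$
\end{proof}

Thus Lemma~\ref{lem:key} applies successively to all the strata of $\hA$ and of $\fA$. Let
$\fN\subset\hA$ be the open stratum, where $E''=0$, and let $\fN_0=\fN\cap\fA$. For the
fixed type $\fN=\fM$.

\begin{cor}\label{cor:three}
For any type with $d(E)\ge0$ and $m(E)<2g-2$, the inclusions $\fN\subset\hA$ and
$\fN_0\subset\fA$ are $3$-acyclic.
\end{cor}

When $q=1$, put $k=\mu-\langle\mu\rangle$ and
$$
\Theta=\{\xi\in J^{k-b}:H^0(\xi^{-1})\ne0\}.
$$
Since $\mu-b=\tau/2$, the integer $k-b$ is positive, $0$ or $-1$ for $\eps=0,1,2$.
Accordingly $\Theta$ is empty, a point, or an Abel--Jacobi copy of $X$. In each case
$\Theta\subset J^{k-b}$ is $(\eps-1)$-connected, and restriction to $\Theta$ is not
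injective on rational cohomology in degree $\eps$.

\begin{prop}\label{prop:higgs}
The inclusion $\fM\subset\hA$ is $\nu_2$-acyclic if $\delta\ge1$, and $(2g-2)$-acyclic if
$\delta=0$.
\end{prop}
\begin{proof}
For $p=q=1$ there are no strata, by Lemma~\ref{lem:index}.

Suppose $q\ge2$. By \eqref{eq:index}, the index is at least $4(g-1)q'q''$ if $q''\ge1$,
and it exceeds $(4q-2)(g-1)$ if $q''=0$. So it is at least $4(g-1)(q-1)$. This suffices
unless $\delta\ge1$ and $\eps=1$.

In that case $g=q=2$, and we must show $H^0(\fZ,\fJ;\cL)=0$ for the strata of index $4$.
These have $q'=q''=1$ and $\delta''=m''=0$. So $E''=(Q\Omega,Q,1,\lambda)$, where
$\lambda\in H^0(\Omega^2)$ is arbitrary and $Q$ is any line bundle of a fixed degree with
$d(Q)\le-1-\langle\mu\rangle$. The group $\Ext^2(E',E'')$ is dual to the space of
$v:Q\Omega\to W'$ with $\gamma'\beta'v=\lambda v$. Now
$$
\deg W'-\deg Q\ge\tfrac12m+2\langle\mu\rangle>1,
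$$
so for every $E'$ there is a pair $(Q,\lambda)$ admitting a non-zero $v$. The pairs
$(Q,\lambda)$ form a connected stack. Hence $\fJ$ meets every component of $\fZ$, as
required.

Suppose $q=1$ and $p\ge2$. Then $E''=(Q,0)$, with $\rk Q=s\le\delta$ and $d(Q)=-e<0$, and
\eqref{eq:index} becomes
\begin{equation}\label{eq:rankone}
\kappa(s,e)=(g-1)s(p+1-s)+s\tau+\delta e .
\end{equation}
For $s=1$ the least value is $\kappa(1,\langle\mu\rangle)=c$. For $2\le s\le\delta$ we
have $s(p+1-s)\ge2\delta$, whence
$$
\kappa(s,e)-c\ge\delta-1+\tau+\delta e-\delta\langle\mu\rangle>0 .
$$
Here we use $\langle\mu\rangle\le\min(1,\tau/2)$ if $\tau>0$, and
$e\ge1=\langle\mu\rangle$ if $\tau=0$. So only the stratum $(1,\langle\mu\rangle)$ can
contribute in degrees below $2c+2$.

For this stratum $\fZ=\fN'\times\Bun_{1,k}$, where primes refer to the type of $E'$. The
group $\Ext^2(E',E'')$ is dual to $\Hom(Q,\ker\beta')$. Writing $Q=W\xi$, we see that
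$\fJ$ is defined by $E'\in\fN_0'$ and $\xi\in\Theta$. A local system on $\hA$ pulls back
by direct sum to $\hA'\times\Bun_1$. By Corollary~\ref{cor:three}, we may therefore
replace both $\fN'$ and $\fN'_0$ by $\hA'$ when computing $H^i(\fZ,\fJ;\cL)$ for $i\le1$.
As $\Theta\subset J^{k-b}$ is $(\eps-1)$-connected, these groups vanish for $i<\eps$.
\end{proof}

\section{The Topology of Binary Hodge Bundles}

\subsection{The stacks of coherent sheaves}
Heinloth \cite{He} showed that the rational cohomology of $\Coh_r$ does not depend on
$r\ge1$. We need a version of this for homotopy types.

\begin{lemma}\label{lem:coh}
For a line bundle $N$, the map $\phi_N:\Coh_{r,k}\to\Coh_{r+1,k+\deg N}$,
$C\mapsto C\oplus N$, is a weak equivalence if $r\ge1$. It is $k$-connected if $r=0$.
\end{lemma}
\begin{proof}
Let $\fP_N$ be the stack of extensions $0\to N\to F\to C\to0$. By (T4), $\phi_N$ is
equivalent to the map $\fP_N\to\Coh_{r+1}$ given by $F$. Recall that the sheaves of rank
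$n$ with torsion of length $j$ form a smooth stratum of codimension $nj$, equivalent to
$\Coh_{0,j}\times\Bun_n$.

Let $r=0$. The preimage of the $j$-th stratum is smooth of codimension $j$ and is
equivalent to $\Coh_{0,j}\times\Sym^{k-j}X$; it is empty for $j>k$. By (T3) and (T5) the
map is $k$-acyclic. If $k\ge2$, then $\pi_1(\fP_N)$ is a quotient of the abelian group
$\pi_1(\Sym^kX)$. The isomorphism on $H_1$ then gives injectivity on $\pi_1$, and (T1)
applies.

Let $r\ge1$. We first show that the connectivity of $\phi_N$ tends to infinity as
$\deg N\to-\infty$. Let $\fU\subset\Coh_{r+1}$ be defined by $H^1(N^*F)=0$, and let $\fU'$
be its preimage in $\fP_N$. Note that $\chi(N^*F)\to\infty$. By (T2), the following three
estimates suffice.

(a) The stack $\fU'$ is open in the vector bundle over $\fU$ with fibre $H^0(N^*F)$. The
complement consists of torsion sections. Over the $j$-th stratum it has codimension
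$(r+1)j+\chi(N^*F)-j\ge\chi(N^*F)$.

(b) The codimension of the complement of $\fU$ tends to infinity. Indeed, in positive rank
the torsion and Harder--Narasimhan strata provide bounded open substacks with complements
of arbitrarily large codimension. Twisting reduces the degree of $N^*F$ to finitely many
values, and $H^1$ vanishes on a bounded family after a large twist.

(c) The same holds for $\fU'\subset\fP_N$. We may restrict $C$ to a bounded family and
assume $\Hom(C,N\Omega)=0$. Then $\Hom(F,N\Omega)\ne0$ exactly when the extension class
lies in the kernel of $\omega:\Ext^1(C,N)\to\Ext^1(C,N\Omega)$ for some non-zero
$\omega\in H^0(\Omega)$. This kernel is a quotient of $\Hom(C,N\Omega/\omega N)$, so the
union of the kernels has bounded dimension. But $\dim\Ext^1(C,N)\to\infty$.

Now fix $x\in X$ and put $\alpha(C)=C\oplus\mathcal O_x$. Since $N$ and
$N(-x)\oplus\mathcal O_x$ lie in one connected stack,
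$$
\phi_N\simeq\phi_{N(-x)}\circ\alpha=\alpha\circ\phi_{N(-x)} .
$$
Letting $\deg N\to-\infty$ shows that $\alpha$ is a weak equivalence in every positive
rank and every degree. For arbitrary $N$, the map $\phi_N\simeq\alpha^j\circ\phi_{N(-jx)}$
is then as highly connected as we please.
\end{proof}

\subsection{Generically surjective maps}
Let $\fT$ be the stack of binary Hodge bundles with $\gamma$ generically surjective. Put
$A=(W\Omega)^*$ and $F=V^*$. Then $\fT$ is the open substack, where $F$ is locally free,
of the stack $\overline\fT$ of extensions
$$
0\to A\to F\to C\to0,\qquad A\in\Bun_q,\quad C\in\Coh_\delta .
$$
By (T4), $\overline\fT$ is smooth and connected. For counterparts of the next proposition
in cohomology and in the Grothendieck ring, see \cite{BGL,GHS}.

\begin{prop}\label{prop:surj}
If $\delta\ge1$, then $\fT\to\fB$ is a weak equivalence for all degrees $a,b$. If
$\delta=0$ and $0\le m<2g-2$, it is $m$-connected and not $(m+1)$-acyclic.
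\end{prop}
\begin{proof}
For $p=1$ this is (T5), so let $p\ge2$. By (T4), the map
$\overline\fT\to\Bun_q\times\Coh_p$ is equivalent to $(A,C)\mapsto(A,A\oplus C)$. This is
a map of products over $\Bun_q$, so its connectivity can be read on one fibre. Take $A$ to
be a sum of line bundles. By Lemma~\ref{lem:coh}, the map is a weak equivalence if
$\delta\ge1$ and is $m$-connected if $\delta=0$.

Stratify both sides by the length $j$ of the torsion of $F$. A map $A\to F$ is injective
exactly when it is so modulo torsion. Hence the strata on both sides are smooth of
codimension $pj$, and the map is transverse to them. On the $j$-th strata it is equivalent
to the product of $\Coh_{0,j}$ with the map $\fT\to\fB$ for which $\deg F$ is lowered by
$j$. Since $p\ge2$, removing the strata with $j\ge1$ changes no fundamental group. By (T1)
it remains to prove acyclicity.

Let $\delta\ge1$. If $\fT\to\fB$ is $k$-acyclic for all degrees, then by (T3) it is
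$(k+2p-1)$-acyclic for all degrees. Start with $k=-1$ and iterate.

Let $\delta=0$ and use induction on $m$. For $j\ge1$ the map of $j$-th strata is
$(m-j)$-acyclic, vacuously so if $j>m$. Since $m-j+2pj\ge m+1$, (T3) shows that
$\fT\to\fB$ is $m$-acyclic. Finally, the map $\fB\to\Bun_{1,m}$ given by
$\det V^*\det(W\Omega)$ has a section, so it is injective on cohomology. On $\fT$ it
factors through $\Sym^mX$ by means of $\det\gamma$. By (T5), $\fT\to\fB$ is not injective
on $H^{m+1}$.
\end{proof}

\begin{prop}\label{prop:binary}
In case (1), $\fA$ is smooth and connected. If $\delta=0$, then $\fA=\fT$. If
$\delta\ge1$, then $\fA\to\fB$ is $\nu_1$-connected and not $(\nu_1+1)$-acyclic.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:mw}, $\fA$ is open in $\fT$. Modulo torsion, $C=(\ker\gamma)^*$. So the
complement of $\fA$ is the locus where $C$ has a locally free quotient $S^*$ with
$d(S)=e>0$. It is empty if $\delta=0$.

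Let $s=\rk S$ and $C'=\ker(C\to S^*)$. As $\deg C=m-\delta\mu$, Riemann--Roch gives
$$
-\chi(C',S^*)=s(\delta-s)(g-1)+sm+\delta e .
$$
By (T4), this is the amount by which $\dim\Coh_\delta$ exceeds the dimension of the stack
of such quotients. It is therefore a lower bound for the codimension of their image. The
bound is attained on the Harder--Narasimhan stratum where $S$ is semi-stable and $C'$ is
semi-stable or torsion. The preimage of this stratum under the smooth map
$\overline\fT\to\Coh_\delta$ meets $\fT$. This is clear for $s<\delta$; for $s=\delta$,
take $C'$ reduced and a general extension. The least possible $e$ is
$\langle-s\mu\rangle$. So $\fT\setminus\fA$ has codimension exactly $(\nu_1+1)/2\ge1$. Now
apply (T2) and Proposition~\ref{prop:surj}.
\end{proof}

\subsection{Toledo invariant zero}
In case (2) an admissible bundle may have $\gamma=0$. We therefore work in the stack of
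all binary Hodge bundles, which is equivalent to $\fB$ by scaling $\gamma$.

\begin{prop}\label{prop:zero}
In case (2) with $p\ge2$, the map $\fA\to\fB$ is $(2pg-1)$-acyclic.
\end{prop}
\begin{proof}
Consider more generally the binary Hodge bundles $E$ of a type with $q=1$, $d(W)=0$ and
$d(V)\le0$. Let $S$ be the smallest subsheaf of $\ker\gamma$ on which $d$ is maximal. Then
$E$ is admissible exactly when $S=0$, and $E''=(V/S,W)$ is always admissible. Order the
types by $d(S)$ and then by decreasing rank. The hypotheses of Lemma~\ref{lem:key} hold
with $E'=(S,0)$. If $s=\rk S$, $e=d(S)>0$ and $r=\rk(V/S)$, then $r\ge1$, $d(V/S)<0$, and
the index is
$$
(g-1)s(r+1)+(r-1)e-s\,d(V/S)\ge2 .
$$
So $\fA\to\fB$ is $3$-acyclic for all these types.

For $d(V)=0$ the index equals \eqref{eq:rankone} with $\tau=0$. It is $pg-1$ for $s=e=1$
and is larger otherwise. It remains to show $H^i(\fZ,\fJ;\cL)=0$ for $i\le1$ on this
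stratum. Here $\fZ=\Bun_1\times\fA''$, and $\fJ$ is defined by $\gamma''=0$ and
$H^0(W^*S)\ne0$. The second condition cuts out $X\subset J^1$. The first cuts out the open
substack of $\fB''$ where $V''$ has no subbundle with $d>0$. Its complement has
codimension at least $2$, by Riemann--Roch. Since $\fA''\to\fB''$ is $3$-acyclic, in
degrees $i\le1$ we may replace both this substack and $\fA''$ by $\fB''$. The claim
follows because $X\subset J^1$ is $1$-connected.
\end{proof}

\section{The First Relation and the Main Theorems}

\subsection{The first relation}
The following classes are modelled on Mumford's relations for vector bundles \cite{AB}.

\begin{prop}\label{prop:relation}
If $\delta\ge1$, then $\fM\to\fB$ is not injective on rational cohomology in degree
$\nu_2+1=2c+\eps$.
\end{prop}
\begin{proof}
We use normalized Poincar\'e bundles $\xi$, for which $-R\Gamma(\xi)$ has total Chern
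class $e^\theta$, with $\theta$ the theta class. On $J^k\times J^k$, let $\vartheta$ be
the pull-back of $\theta$ by the difference map. Then $\vartheta^g/g!$ is the class
$[\Delta]$ of the diagonal. Let $w$ generate $H^2(B\C^*)$.

\emph{The case $q=1$.} Let $k=\mu-\langle\mu\rangle$ and $Q=W\xi$ with $\xi\in J^{k-b}$.
On $\fB\times J^{k-b}$ consider the virtual bundle
$$
\cV=R\Gamma(W^*Q\Omega)-R\Gamma(V^*Q),
$$
of rank $c+g-1$. For $E\in\fM$ we have $\Hom(E,(Q,0))=0$, since $d(Q)<0$. If
$\xi\notin\Theta$, then also $\Ext^2(E,(Q,0))=0$. So $\cV$ is represented on
$\fM\times(J^{k-b}\setminus\Theta)$ by the vector bundle $\Ext^1$, and $c_{c+g}(\cV)$
vanishes there.

Restriction to $\Theta$ is not injective in degree $\eps$. By Poincar\'e duality there is
a class $z\in H_{2g-\eps}(J^{k-b}\setminus\Theta)$ with non-zero image in the rational
homology of $J^{k-b}$. The slant product $c_{c+g}(\cV)/z\in H^{2c+\eps}(\fB)$ vanishes on
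$\fM$.

To see that it is not zero, fix $W$ and $V'$ and take $V=V'\oplus Q_0$, with $Q_0$ varying
in $\Bun_{1,k}=J^k\times B\C^*$. The total Chern class of $\cV$ becomes
$$
\sum_{j=0}^g\frac{\vartheta^j}{j!}(1+w)^{g-1-j}
$$
times a total Chern class not involving $w$. As $c\ge g$, the coefficient of $w^c$ in
$c_{c+g}(\cV)$ is $\pm[\Delta]$. Finally $[\Delta]/z\ne0$.

\emph{The case $q\ge2$.} For $E\in\fM$ put $\varphi=\gamma\beta:W\to W\Omega^2$. Suppose
$\varphi$ descends to a quotient bundle $W''$ of $W$. Since $\gamma$ is generically
surjective, $E$ maps generically onto $(W''\Omega,W'',1,\varphi)$. Semi-stability gives
\begin{equation}\label{eq:window}
d(W'')\ge-(g-1)\rk W'' .
\end{equation}
Put $k=\mu-\langle\mu\rangle-(g-1)$, $\ell=4g-4$ and $h=3g-3$. Let
$Z=J^k\times\PP^h$, where $\PP^h=\PP(H^0(\Omega^2)\oplus\C)$. Then $\dim Z=\ell+1$. For
$(Q,[\lambda:t])\in Z$ consider the complex
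$$
W^*Q\longrightarrow W^*Q\Omega^2,\qquad u\longmapsto t\,u\varphi-\lambda u .
$$
We claim that $\mathbb H^0=\mathbb H^2=0$. For $t=0$ the map is injective with torsion
cokernel. Let $t=1$. The image of a non-zero $u\in\mathbb H^0$ violates
\eqref{eq:window}. If $\mathbb H^2\ne0$, there is a non-zero $v:Q\Omega\to W$ with
$\varphi v=\lambda v$. As $d(Q\Omega)\ge0$, the quotient by the saturation of its image
has $d(W'')\le-\tau/2<-(q-1)(g-1)$. This again violates \eqref{eq:window}.

Thus $\cV=R\Gamma(W^*Q\Omega^2)\otimes\mathcal O_{\PP^h}(1)-R\Gamma(W^*Q)$ is represented
on $\fM\times Z$ by a vector bundle of rank $\ell q$. For non-zero $x\in H^\eps(J^k)$, the
class
$$
\eta=\int_Zx\,c_{\ell q+1}(\cV)\in H^{2c+\eps}(\fB)
$$
therefore vanishes on $\fM$.

To see that $\eta\ne0$, fix $V$ and $W'$ and take $W=W'\oplus Q_0$, with $Q_0$ varying in
$J^k\times B\C^*$. The summand $W'$ contributes a virtual bundle $\cV'$ pulled back from
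$Z$. The summand $Q_0$ contributes the total Chern class
$\sum_jc_j(\cV_0)(1+w)^{\ell-j}$, where $\cV_0$ has total Chern class
$$
(1+y)^h\exp\bigl(\vartheta y/(1+y)\bigr)
$$
and $y$ is the hyperplane class. In particular $c_{\ell+1}(\cV_0)=[\Delta]y^h$. Since
$c=\ell(q-1)$, the coefficient of $w^c$ in $c_{\ell q+1}(\cV)$ is $[\Delta]y^h$ if
$q\ge3$, and $[\Delta]y^h+c_{\ell+1}(\cV')$ if $q=2$.

The extra term does not contribute to $\eta$. For $\eps=1$, its product with $x$ vanishes
by degree. For $\eps=0$, the integer $\deg W'-k=\frac12m+2\langle\mu\rangle$ lies strictly
between $0$ and $2g-2$, so $\cV'$ is a vector bundle of rank $\ell$. Hence the coefficient
of $w^c$ in $\eta$ is $\pm x\ne0$.
\end{proof}

\subsection{The exact connectivity}
\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Proposition~\ref{prop:compare}, we must find the exact connectivity of $\fM\to\fB$.

Case (1). By Corollary~\ref{cor:three} and (T2), the complement of $\fN_0$ in the smooth
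stack $\fA$ has codimension at least $2$. So $\pi_1(\fN_0)=\pi_1(\fA)$. The stack $\fM$ is
smooth by Lemma~\ref{lem:smooth}, and connected by Corollary~\ref{cor:three}. The preimage
of $\fN_0$ in $\hA$ is a non-empty open substack of $\fM$ which retracts onto $\fN_0$.
Hence $\pi_1(\fN_0)\to\pi_1(\fM)$ is onto, and $\pi_1(\fM)\to\pi_1(\fA)$ is bijective. By
(T1), we may replace ``acyclic'' by ``connected'' in Proposition~\ref{prop:higgs}.

If $\delta=0$, put $\nu_1=m$ and $\nu_2=2g-2$. Then in all cases $\fM\to\fA$ is
$\nu_2$-connected. By Propositions~\ref{prop:surj} and~\ref{prop:binary}, $\fA\to\fB$ is
$\nu_1$-connected and not $(\nu_1+1)$-acyclic. So $\fM\to\fB$ is
$\min(\nu_1,\nu_2)$-connected. If $\nu_1\le\nu_2$, this is exact because
$H^{\nu_1+1}(\fB,\fA)$ injects into $H^{\nu_1+1}(\fB,\fM)$. If $\nu_2<\nu_1$, it is exact
by Proposition~\ref{prop:relation}.

Case (2). For $p=1$ every Higgs bundle of the given type is semi-stable, so
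$\fM\simeq\fB$. Let $p\ge2$. By Propositions~\ref{prop:higgs}, \ref{prop:zero}
and~\ref{prop:relation}, $\fM\to\fB$ is $(2pg-1)$-acyclic and not $2pg$-acyclic. In
particular $\fM$ is connected. Let $\fM_0\subset\fM$ be the open substack where $V$ is
semi-stable. It retracts onto an open substack of $\fB$ whose complement has codimension
at least $2$, so $\pi_1(\fM_0)=\pi_1(\fB)$. By Lemma~\ref{lem:smooth}, the closed set
$\fM\setminus\fM_0$ lies in the smooth locus. It contains no component of that locus,
since such a component would be open and closed in $\fM$. Hence
$\pi_1(\fM_0)\to\pi_1(\fM)$ is onto, and $\pi_1(\fM)\to\pi_1(\fB)$ is injective. Now apply
(T1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q=1$ and $\mu=0$. Only the case $p\ge2$, $\tau>0$ needs a calculation. The
expression minimized in $\nu_1$ is concave in $s$. Its values at $s=1$ and $s=p-1$ are
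$m+1+(p-2)g$ and $(p-1)(m+1)$. Hence
$$
\nu_1=2m+1+2(p-2)\min(g,m+1)\le2(pg-1-\tau)-1 .
$$
Since $c=pg-1+\tau$, this is less than $\nu_2$.
\end{proof}

\subsection{The stable moduli space}
\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $R_p$ be the space of representations in $\U(p,1)$ with invariant $\tau$, and put
$R'_p=\Hom(\pi,\U(p))\times\Hom(\pi,\U(1))$. The group $\U(p)$ acts on both by
conjugation. The centre of $\U(p,1)$ acts trivially, so the retraction of \cite{RS} shows
that $R_p/\U(p)\to\M_\tau(p)$ is a homotopy equivalence. Ramras \cite{Ra} proved that the
colimit of $\Hom(\pi,\U(p))/\U(p)$ is equivalent to
$\Sym^\infty X\simeq(S^1)^{2g}\times\C\PP^\infty$. It therefore suffices to show that
$R_p/\U(p)$ and $R'_p/\U(p)$ have equivalent homotopy colimits.

Fix $\rho_0\in R_1$ and define
$$
j_N:R'_N\longrightarrow R_{N+1},\qquad(\rho,\zeta)\longmapsto\rho\oplus\zeta\rho_0 .
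$$
If $(V_0,W_0)$ is the bundle of $\rho_0$, the corresponding map of based mapping spaces is
$(F,L)\mapsto(F\oplus LV_0,LW_0)$. Its connectivity tends to infinity with $N$. By
Theorem~\ref{thm:main} and its analogue for $\U(N)$, so does that of $j_N$.

Let $H\subset\U(p)$ be a closed subgroup and let $N\ge p$. The centralizers of $H$ in
$\U(N)$ and in $\U(N+1,1)$ are $\U(N_0)\times\prod\U(n_i)$ and
$\U(N_0+1,1)\times\prod\U(n_i)$. Here $N_0\ge N-p$, and the $n_i$ are the multiplicities
of the non-trivial irreducible representations of $H$ in $\C^p$. Thus on $H$-fixed sets
$j_N$ is the product of $j_{N_0}$ with an identity map. Its connectivity tends to infinity
uniformly in $H$.

The spaces $R_p$ and $R'_{p-1}$ are semi-algebraic, so they have the equivariant homotopy
types of finite equivariant CW complexes \cite{PS}. For $N\gg p$, equivariant obstruction
theory gives a $\U(p)$-map $\psi:R_p\to R'_N$ such that $j_N\psi$ is $\U(p)$-homotopic to
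the inclusion. It also shows that composition with $j_N$ is injective on
$\U(p-1)$-homotopy classes of maps $R'_{p-1}\to R'_N$. The two composites of $j$ with an
inclusion, from $R'_{p-1}$ to $R_{N+1}$, differ by a permutation of coordinates. This
permutation lies in the connected centralizer of $\U(p-1)$ in $\U(N+1)$. Hence
$\psi j_{p-1}$ is $\U(p-1)$-homotopic to the inclusion.

Passing to quotients gives maps
$$
R'_{p-1}/\U(p-1)\to R_p/\U(p)\to R'_N/\U(N)\to R_{N+1}/\U(N+1),
$$
in which both consecutive composites are homotopic to the stabilization maps. Repeating the
construction interleaves the two sequences, so their homotopy colimits are equivalent.
\end{proof}

\begin{thebibliography}{DWWW}
\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann
surfaces}, Philos. Trans. Roy. Soc. London Ser. A 308 (1983).
\bibitem[BGL]{BGL} E. Bifet, F. Ghione and M. Letizia, \emph{On the Abel--Jacobi map for
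divisors of higher rank on a curve}, Math. Ann. 299 (1994).
\bibitem[Br]{Br} T. Braden, \emph{Hyperbolic localization of intersection cohomology},
Transform. Groups 8 (2003).
\bibitem[BGG1]{BGG1} S. Bradlow, O. Garc\'ia-Prada and P. Gothen, \emph{Surface group
representations and $\U(p,q)$-Higgs bundles}, J. Differential Geom. 64 (2003).
\bibitem[BGG2]{BGG2} S. Bradlow, O. Garc\'ia-Prada and P. Gothen, \emph{Homotopy groups of
moduli spaces of representations}, Topology 47 (2008).
\bibitem[BGGH]{BGGH} S. Bradlow, O. Garc\'ia-Prada, P. Gothen and J. Heinloth,
\emph{Irreducibility of moduli of semistable chains and applications to $\U(p,q)$-Higgs
bundles}, arXiv:1703.06168.
\bibitem[Co]{Co} K. Corlette, \emph{Flat $G$-bundles with canonical metrics},
J. Differential Geom. 28 (1988).
\bibitem[DU]{DU} G. Daskalopoulos and K. Uhlenbeck, \emph{An application of transversality
to the topology of the moduli space of stable bundles}, Topology 34 (1995).
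\bibitem[DWWW]{DWWW} G. Daskalopoulos, J. Weitsman, R. Wentworth and G. Wilkin,
\emph{Morse theory and hyperk\"ahler Kirwan surjectivity for Higgs bundles},
J. Differential Geom. 87 (2011).
\bibitem[GHS]{GHS} O. Garc\'ia-Prada, J. Heinloth and A. Schmitt, \emph{On the motives of
moduli of chains and Higgs bundles}, J. Eur. Math. Soc. 16 (2014).
\bibitem[Gol]{Gol} W. Goldman, \emph{Topological components of spaces of representations},
Invent. Math. 93 (1988).
\bibitem[Got]{Got} P. Gothen, \emph{Topology of $\U(2,1)$ representation spaces},
Bull. London Math. Soc. 34 (2002).
\bibitem[He]{He} J. Heinloth, \emph{Cohomology of the moduli stack of coherent sheaves on
a curve}, in Geometry and Arithmetic, Eur. Math. Soc., 2012.
\bibitem[Hi]{Hi} N. Hitchin, \emph{The self-duality equations on a Riemann surface},
Proc. London Math. Soc. 55 (1987).
\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric products of an algebraic curve},
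Topology 1 (1962).
\bibitem[MX]{MX} E. Markman and E. Z. Xia, \emph{The moduli of flat $\PU(p,p)$-structures
with large Toledo invariants}, Math. Z. 240 (2002).
\bibitem[Ni]{Ni} N. Nitsure, \emph{Moduli space of semistable pairs on a curve},
Proc. London Math. Soc. 62 (1991).
\bibitem[No]{No} B. Noohi, \emph{Homotopy types of topological stacks}, Adv. Math. 230
(2012).
\bibitem[PS]{PS} D. H. Park and D. Y. Suh, \emph{Linear embeddings of semialgebraic
$G$-spaces}, Math. Z. 242 (2002).
\bibitem[Ra]{Ra} D. Ramras, \emph{The stable moduli space of flat connections over a
surface}, Trans. Amer. Math. Soc. 363 (2011); arXiv:0810.1784.
\bibitem[RS]{RS} R. W. Richardson and P. J. Slodowy, \emph{Minimum vectors for real
reductive algebraic groups}, J. London Math. Soc. 42 (1990).
\bibitem[Ri]{Ri} T. Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic
localization and nearby cycles}, J. Algebraic Geom. 28 (2019).
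\bibitem[Sc]{Sc} A. Schmitt, \emph{Geometric Invariant Theory and Decorated Principal
Bundles}, Eur. Math. Soc., 2008.
\bibitem[Si]{Si} C. Simpson, \emph{Moduli of representations of the fundamental group of a
smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).
\bibitem[WW]{WW} R. Wentworth and G. Wilkin, \emph{Cohomology of $\U(2,1)$ representation
varieties of surface groups}, arXiv:1109.0197.
\bibitem[Xi]{Xi} E. Z. Xia, \emph{The moduli of flat $\U(p,1)$ structures on Riemann
surfaces}, arXiv:math/9910037.
\end{thebibliography}

\end{document}
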